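\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\centerline{\large\bf $M$-Theory on Dihedral Quotients of $K3\times S^1$}

\vspace*{4.5ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

We classify the finite quotients of $K3\times S^1$ without boundary on
which $M$-theory has $N=1$ supersymmetry in six dimensions. There are
exactly six families, given by the dihedral groups of order $2n$ with
$1\le n\le 6$. The first is Sen's $(K3\times S^1)/\Z_2$. All have nine
tensor multiplets, and they have $8,4,2,1,0,0$ vector multiplets and
$20,16,14,13,12,12$ hypermultiplets respectively. We find every gauge
algebra produced by singularities of $K3$ away from the fixed points and
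the five-branes; these include $F_4$, $Sp(4)$, $SO(9)$ and $G_2$. We also
show that a rational $F$-theory base with nine tensor multiplets and a
smooth Weierstrass model must be a Halphen surface of index $n\le 6$. The
spectra on the two lists agree, and fibrewise duality maps one list to
the other.

\vfill\eject

\noindent{\bf Introduction:}
Sen \cite{SEN} studied $M$-theory on $(K3\times S^1)/\Z_2$, with the $\Z_2$
reflecting the circle and fixing eight points of $K3$. He found an $N=1$
theory in six dimensions with $(n_T,n_V,n_H)=(9,8,20)$ tensor, vector and
hypermultiplets, whose gauge group can be enhanced to $E_8$. This vacuum
is now also known as an orientifold \cite{DP}, as $F$-theory on Schoen's
threefold \cite{MV,GM}, and as an asymmetric orbifold \cite{HMW}.

Several extensions have been considered. Kumar and Ray \cite{KR} imposed
further $\Z_2$ projections and found anomaly free spectra with four, two
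and one vector multiplets. Each of their projections uses a shift along an
additional circle, so their models exist only below six dimensions, and
they left a six dimensional realization open. Gopakumar and Mukhi
\cite{GM} analyzed three orbifolds $T^5/(\Z_2\times\Z_2)$, one of which is
a limit of Sen's model. On the $F$-theory side, Morrison, Park and Taylor
\cite{MPT} treated general fibre products of two rational elliptic
surfaces, assuming that both have a section.

In this paper we find all the quotients of $K3\times S^1$ of Sen's type.
Additional circles are not needed. The shift can be made along the circle
that is reflected, provided the reflection also inverts the accompanying
automorphism of $K3$. The group is then dihedral, of order $2n$. We shall
show that there is exactly one family for each $n\le6$, that there are no
others, and that the generic spectrum is
\be\label{spec}
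n_T=9,\qquad n_V=8-r_n,\qquad n_H=20-r_n,
\ee
where $r_n=0,4,6,7,8,8$ for $n=1,\dots,6$. The cases $n=2,3,4$ realize all
three spectra of ref.~\cite{KR} in six dimensions. We then classify the
enhanced gauge symmetries of the kind found by Sen, and identify
$F$-theory duals. For $n>1$ their bases are rational elliptic surfaces
with no section.

Without the reflection our backgrounds are the duals of CHL strings
\cite{CHL}. The numbers $r_n$ and the sequence $E_8,F_4,G_2,SU(2)$ are
familiar from theories with sixteen supercharges \cite{TRIPLES}, and the
dihedral actions on $K3$ are known \cite{MUKAI,GARB}. To our knowledge the
$N=1$ vacua with $n>1$, the two classifications and the map between them
have not been given before.

The geometric statements below are derived from the cited theorems. To
pass to $M$-theory spectra we use the same local rules as ref.~\cite{SEN}.
The duality with $F$-theory rests on an adiabatic argument, which we test
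but do not prove. We do not consider singularities frozen by three-form
flux, or the physics of singularities that meet a fixed point or a
five-brane.

\medskip
\noindent{\bf The Models:}
Let $X$ be a Ricci-flat $K3$ surface, possibly with ADE singularities, and
let $G$ be a finite group of isometries of $X\times S^1$. Each element
acts separately on the two factors, and preserves the orientation of $X$
because the signature is non-zero. Elements that reverse $S^1$ must also
change the sign of the three-form $C$. We call them reflections.

The unbroken supercharges on $X\times S^1$ are six dimensional spinors of
both chiralities, tensored with the doublet of parallel spinors on $X$. An
element of $G$ acts on the doublet by an $SU(2)$ matrix, and a reflection
acts in addition with opposite signs on the two chiralities. If a
supercharge is invariant, each of these matrices has an eigenvalue $\pm1$
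and so equals $\pm1$. Hence $G$ preserves the three K\"ahler forms of $X$,
that is, it acts symplectically. Conversely a symplectic action can be
lifted so as to fix the doublet, and it then leaves exactly $N=1$
supersymmetry if and only if it contains a reflection.

Dividing $X$ by the subgroup that acts trivially on $S^1$ gives another
$K3$ surface with ADE singularities. Dividing $S^1$ by the rotations that
act trivially on $X$ gives another circle. A reflection that acts
trivially on $X$ produces a ten dimensional boundary, which we exclude.
We may therefore assume that $G$ acts faithfully on both factors. As a
subgroup of $O(2)$ containing a reflection it is dihedral,
\be\label{group}
G_n=\langle\,\rho,\sigma\ |\ \rho^n=\sigma^2=1,\
\sigma\rho\sigma=\rho^{-1}\rangle ,
\ee
with $\rho$ rotating $S^1$ by $2\pi/n$ and $\sigma$ reflecting it. The
action lifts to the minimal resolution of $X$, and the exceptional curves
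can be given small invariant volumes. Thus every quotient is a limit of
quotients with $X$ smooth, and for now we take $X$ to be smooth.

The stabilizer of a smooth point of $X$ is a subgroup of $SU(2)$, so it has
at most one element of order two. If it contained a reflection and a
non-trivial power of $\rho$, it would contain two reflections. It follows
that on
\[
X'=X/\langle\rho\rangle
\]
the involution $\sigma$ fixes only smooth points, and exchanges the
singular points in pairs. Now Nikulin \cite{NIK} showed that a symplectic
automorphism has order $n\le8$, and that for $n=2,\dots,8$ the
singularities of $X'$ are
\[
A_1^8,\quad A_2^6,\quad A_3^4A_1^2,\quad A_4^4,\quad A_5^2A_2^2A_1^2,\quad
A_6^3,\quad A_7^2A_3A_1 .
\]
The last two cannot be divided into pairs, so $n\le6$. Keeping one
singularity from each pair gives a root system $\Phi_n$ of rank $r_n$:
\be\label{phin}
\begin{array}{c|cccccc}
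n&1&2&3&4&5&6\\ \hline
\Phi_n&\emptyset&A_1^4&A_2^3&A_3^2A_1&A_4^2&A_5A_2A_1\\
r_n&0&4&6&7&8&8
\end{array}
\ee

All six cases exist. In the manner of ref.~\cite{GARB} we let $G_n$ act on
the base of an elliptic fibration,
\be\label{k3}
y^2=x^3+p(u)\,x+q(u),\qquad u=z^n+z^{-n},
\ee
where $p$ and $q$ are generic polynomials with
\be\label{deg}
\deg p\le 4/n,\qquad \deg q\le 6/n .
\ee
Rescaling $x$ and $y$ by $z^2$ and $z^3$ turns the coefficients into
$z^4p$ and $z^6q$, which are polynomials of degrees at most 8 and 12. The
fibres at $z=0,\infty$ are smooth, except that they are of type $II$ for
$n=5$, and all other singular fibres are nodal. So (\ref{k3}) is a smooth
$K3$ surface. The maps
\be\label{act}
\rho:(x,y,z)\to(x,y,e^{2\pi i/n}z),\qquad
\sigma:(x,y,z)\to(x,-y,1/z)
\ee
obey (\ref{group}) and preserve $dx\wedge dz/(yz)$. They are isometries of
the Ricci-flat metric in any invariant K\"ahler class.

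Each $n$ gives a single family. By a theorem of Hashimoto \cite{HASH}, two
faithful symplectic actions of the same finite group can be deformed into
each other, up to an automorphism of the group, with five exceptions none
of which is dihedral. An automorphism of $G_n$ changes the action on $S^1$
only by conjugation in $O(2)$, unless $n=2$ or $5$. In those cases all
automorphisms are induced by conjugation in $S_4$ and in
$\Z_5\rtimes\Z_4$ respectively. Both groups lie in $S_5$, which acts
symplectically on a $K3$ surface \cite{MUKAI}, so these automorphisms give
nothing new either.

We next compute the twisted sector. The rotations act freely on
$X\times S^1$. Each of the $n$ reflections fixes $8\times2$ points, and
these $16n$ points fall into orbits of length $n$. For every $n$ the
quotient therefore has sixteen singular points, each of the form
$\R^5/\Z_2$. Such a point carries five-brane charge $-1/2$ \cite{T5}. As in
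ref.~\cite{SEN}, the total charge is cancelled by eight five-branes, which
supply eight tensor multiplets and eight hypermultiplets.

The four-form flux leads neither to an obstruction nor to a discrete
choice. Let $M$ be the quotient with neighbourhoods of the fixed points
and five-branes removed. Twice the flux must be a class in
$H^4(M,\widetilde\Z)$ that reduces to $w_4$ modulo 2, where $\widetilde\Z$
is the orientation sheaf \cite{FLUX}. Since $X$ is simply connected,
$\pi_1(M)$ is the infinite dihedral group. It is generated by two
reflections, both of which have fixed points, so
$H_1(\partial M)\to H_1(M)$ is onto. Hence
\[
H^4(M,\widetilde\Z)\cong H_1(M,\partial M)\cong
\ker\big(H_0(\partial M)\to H_0(M)\big),
\]
and likewise modulo 2. A class is thus determined by its periods on the
boundary, which need only sum to zero. In particular there is a unique
class with period $-1$ on each of the sixteen $\R\PP^4$'s and $2$ on each
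of the eight $S^4$'s. It reduces to $w_4$, because $w_4$ is non-zero on
$\R\PP^4$ and zero on $S^4$.

For the untwisted sector we need the action of $\sigma$ on the
$\rho$-invariant part of $H^2(X,\R)$. This is the orthogonal complement of
the $2r_n$ exceptional curves in the cohomology of the resolution of $X'$.
The resolution is a $K3$ surface on which $\sigma$ is a symplectic
involution, with fourteen even and eight odd classes. The exceptional
curves are exchanged in pairs and account for $r_n$ of each kind. This
leaves $14-r_n$ even and $8-r_n$ odd classes.

Let $\mu,\nu,\kappa$ be space-time indices, $a,b$ indices on $X$, and $10$
the circle direction. The fields $g_{\mu\,10}$ and $C_{\mu\nu\kappa}$ are
projected out. From $C_{\mu\nu\,10}$ we get the two-form of the gravity
multiplet and one tensor multiplet. From $C_{\mu ab}$ on odd classes we get
$8-r_n$ vectors. An invariant metric on $X$ is fixed by its volume and a
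positive three-plane among the even classes, which gives $34-3r_n$
scalars. The radius gives one more, and $C_{ab\,10}$ gives $14-r_n$. The
total is $1+4(12-r_n)$, as needed for one tensor multiplet and $12-r_n$
hypermultiplets. Adding the five-branes we obtain (\ref{spec}). In each
case $n_H-n_V+29n_T=273$, so the gravitational anomaly cancels.

\medskip
\noindent{\bf Enhanced Gauge Symmetries:}
We now allow $X$ to be singular, with the condition that no reflection
fixes a singular point, and we keep the five-branes away from the
singularities. Sen's $E_8$ point is of this kind. We shall find all gauge
algebras that arise in this way, by reducing the problem to the $E_8$
lattice.

The stabilizer argument above still shows that $\sigma$ exchanges the
singular points of $X'$ in pairs. On the second cohomology of the
resolution of $X'$,
\[
\Lambda=U^3\oplus E_8\oplus E_8 ,
\]
it acts by exchanging the two negative definite $E_8$ factors \cite{NIK}.
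Here $U$ is the even unimodular lattice of signature $(1,1)$. The odd
vectors $(0,k,-k)$ form a copy of $E_8$ with doubled norm. Pick one
singular point from each pair, and let $\Phi$ and $Q$ be the root system
and root lattice generated by their exceptional curves. Since $Q$ is
orthogonal to $\sigma Q$, the map $\lambda\to\lambda-\sigma\lambda$ doubles
norms and identifies $Q$ with a sublattice of $E_8$.

Over the smooth part of $X'$ the covering $X\to X'$ is unramified, and is
defined by a character of order $n$ of the first homology group. By
Poincar\'e duality this group is the cokernel of
$\Lambda\to(Q\oplus\sigma Q)^*$. Its characters are therefore the vectors
$\lambda+\sigma\lambda'\in\Lambda$ with $\lambda,\lambda'\in Q^*$, taken
modulo $Q\oplus\sigma Q$. The relation $\sigma\rho\sigma=\rho^{-1}$ says
that $\sigma$ inverts the character, which means $\lambda+\lambda'\in Q$.
The character is then represented by the odd vector
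$\lambda-\sigma\lambda$. Thus $X$ determines a pair
\be\label{pair}
\Phi\subset E_8,\qquad c\in E_8/Q\ \hbox{ of order } n .
\ee

Conversely, suppose that $\Phi$ has rank eight and that $E_8/Q$ has at
most three generators. Choose a linear map $A:E_8\otimes\R\to\R^3$ with
$Q=\{k\in E_8: Ak\in\Z^3\}$, and identify $\Z^3$ with a primitive null
sublattice of $U^3$. The subspace
\[
N=\{(A(k_1+k_2),k_1,k_2):\ k_1,k_2\in E_8\otimes\R\}
\]
is negative definite and contains all odd vectors, so $N^\perp$ has
signature $(3,3)$ and is fixed by $\sigma$. A generic positive three-plane
in $N^\perp$ is orthogonal only to those lattice vectors that lie in $N$.
The roots among them are $(A\alpha,\alpha,0)$ and $(A\alpha,0,\alpha)$ with
$\alpha\in\Phi$. Every positive three-plane is the period of a Ricci-flat
$K3$ orbifold, whose singularities are given by the orthogonal roots
\cite{KT}. This defines $X'$. Since $\sigma$ fixes the three-plane and
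permutes a set of simple roots, the Torelli theorem realizes it as a
symplectic involution of $X'$, which exchanges the singular points in
pairs.

Any $c$ of order $n$ now defines a cyclic cover $X$. Lift $\sigma$ so that
it fixes a point above one of its fixed points. The square of the lift is
a deck transformation fixing an unramified point, hence trivial, and so
$G_n$ acts on $X$. The cover has ADE singularities and a nowhere vanishing
holomorphic two-form, so it is a $K3$ surface or a torus. If it is
singular, it is a $K3$ surface.

The gauge algebra can be read off from (\ref{pair}). A component $\Phi_i$
of $\Phi$ corresponds to a singularity $\C^2/\Gamma_i$ of $X'$, and the
component $c_i\in Q_i^*/Q_i$ of $c$ is a character of $\Gamma_i$. Nearby,
the internal space is $(\C^2\times S^1)/\Gamma_i$, with $\Gamma_i$ rotating
$S^1$ through $c_i$. These local models were studied by Witten \cite{WIT}.
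Each is a circle of singularities $\C^2/\ker c_i$ carrying seven
dimensional super Yang-Mills theory. The monodromy around the circle
permutes the nodes of the Dynkin diagram as conjugation in $\Gamma_i$
permutes the representations of $\ker c_i$. We record the algebra and the
order of this permutation by an affine Dynkin diagram. For $c_i=0$ it is
$\Phi_i^{(1)}$. The other cases that we need are as follows, where
$v,s,s'$ are the vector and spinor classes:
\[
\begin{array}{llll}
\Phi_i&c_i&\ker c_i&\hbox{diagram}\\ \hline
A_{km-1}&\hbox{order }m&\Z_k&A_{k-1}^{(1)}\ (\hbox{empty if }k=1)\\
D_{k+2}&v&\Z_{2k}&A_{2k-1}^{(2)}\\
D_{2k+2}&s,s'&\hbox{binary dihedral, order }4k&D_{k+2}^{(2)}\\
D_5&s,s'&\Z_3&A_2^{(2)}\\
E_6&\ne0&\hbox{quaternion}&D_4^{(3)}\\
E_7&\ne0&\hbox{binary tetrahedral}&E_6^{(2)}
\end{array}
\]
Note that $D_3^{(2)}=A_3^{(2)}$. The unbroken algebra is the subalgebra
fixed by the monodromy combined with a Wilson line. Its semisimple part is
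found by deleting a non-empty set of nodes from the affine diagram, and
every such set occurs for some Wilson line \cite{KAC}. The Wilson lines are
periods of $C_{ab\,10}$. They can be chosen independently on the different
circles, since the exceptional curves are linearly independent.

No reflection acts within the neighbourhood of such a circle, so the
background there has sixteen supercharges. By the locality argument of
ref.~\cite{SEN}, the massless fields on it are a vector multiplet and an
adjoint hypermultiplet of the unbroken algebra. Their anomalies cancel
each other.

It remains to list the pairs (\ref{pair}). By Dynkin's classification
\cite{DYN}, $E_8$ has fourteen proper root subsystems of rank eight up to
Weyl conjugacy, and every subsystem is obtained by deleting nodes from one
of these or from $E_8$. If $\Phi$ is obtained in this way from $\Phi'$,
then $Q$ is primitive in $Q'$, so $c$ has the same order in $E_8/Q'$. The
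local geometry for $(\Phi,c)$ is then a partial resolution of that for
$(\Phi',c)$, which in the gauge theory is an adjoint expectation value. So
it is enough to treat rank eight.

\begin{table}[ht]
\[
\begin{array}{ll|lll}
\Phi&\hbox{generators of }E_8/Q&n=2&n=3&n=4\\ \hline
D_8&(s)&D_5^{(2)}&&\\
E_7A_1&(11)&E_6^{(2)}&&\\
A_8&(3)&&A_2&\\
E_6A_2&(11)&&D_4^{(3)}&\\
A_7A_1&(21)&A_3A_1&&A_1\\
D_5A_3&(s1)&A_5^{(2)}A_1&&A_2^{(2)}\\
A_4^2&(12)&&&\\
A_5A_2A_1&(111)&A_2^2&A_1^2&\\
D_6A_1^2&(s10),(s'01)&D_4^{(2)}A_1;\ A_7^{(2)}&&\\
D_4^2&(vv),(ss)&A_3^{(2)}A_3^{(2)}&&\\
A_3^2A_1^2&(1110),(2011)&A_1^4;\ A_3A_1&&A_1\\
A_2^4&(1110),(0121)&&A_2&\\
D_4A_1^4&(v1100),(s1010),(01111)&A_3^{(2)}A_1^2;\ D_4&&\\
A_1^8&[8,4,4]\hbox{ Hamming code}&A_1^4;\ \hbox{torus}&&
\end{array}
\]
\caption{The affine diagrams given by the elements $c\in E_8/Q$ of order
$n$. A generator is written by its classes in the groups $Q_i^*/Q_i$. The
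superscript $(1)$ is omitted, and a semicolon separates inequivalent
choices of $c$.}
\label{tab}
\end{table}

The result is in Table~\ref{tab}. Elements of order five and six occur only
for $A_4^2$ and $A_5A_2A_1$, where $X$ is smooth. In the last row the word
of weight eight gives a double cover branched at sixteen nodes. This is a
torus rather than a $K3$ surface, and the quotient is model A$'$ of
ref.~\cite{GM}. All entries outside the last row are realized by the
construction above. The entry $A_1^4$ of the last row also occurs higher
up, and for $n=1$ the algebra $A_1^8$ is reached from $D_4^2$ by Wilson
lines.

Deleting one node from the twisted diagrams gives
\[
\begin{array}{ll}
E_6^{(2)}\to F_4,\ B_3A_1,\ A_2^2,\ A_3A_1,\ C_4;\quad&
D_4^{(3)}\to G_2,\ A_1^2,\ A_2;\\[2pt]
D_{l+1}^{(2)}\to so(2j+1)\oplus so(2l-2j+1);&A_2^{(2)}\to A_1;\\[2pt]
A_{2l-1}^{(2)}\to sp(l-j)\oplus so(2j),\ \ j\ne1.&
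\end{array}
\]
An untwisted $A_l$ diagram gives $A_l$, and the untwisted $D_4$ diagram
gives $D_4$ or $A_1^4$. For $n=1$ all diagrams are untwisted, and deleting
one node from each gives another rank eight subsystem of $E_8$. The
semisimple gauge algebras are therefore exactly
\be\label{list}
\begin{array}{ll}
n=1:&E_8\hbox{ and the fourteen algebras in the first column,}\\[2pt]
n=2:&F_4,\ B_4,\ C_4,\ D_4,\ B_3A_1,\ C_3A_1,\ A_3A_1,\\
&B_2^2,\ A_2^2,\ B_2A_1^2,\ A_1^4,\\[2pt]
n=3:&G_2,\ A_2,\ A_1^2,\\[2pt]
n=4:&A_1 .
\end{array}
\ee
The remaining gauge algebras are those obtained from (\ref{list}) by
adjoint Higgsing. There is no enhancement of this kind for $n=5,6$. As a
check, each algebra in (\ref{list}) has rank $8-r_n$, in agreement with
(\ref{spec}). Non-simply laced algebras occur only for $n=2$ and $3$, and
so not in Sen's model.

\medskip
\noindent{\bf Duality with $F$-theory:}
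We first carry out a classification in $F$-theory, without using any of
the above. Let $B$ be a smooth rational surface with canonical class $K$,
and suppose that the Calabi-Yau threefold
\be\label{weier}
W:\quad y^2=x^3+fx+g,\qquad f\in H^0(-4K),\quad g\in H^0(-6K),
\ee
is smooth. Then $n_T=9-K^2$, $n_H=h^{2,1}(W)+1$, and $n_V$ is the rank of
the Mordell-Weil group \cite{MV}. We take $K^2=0$.

Suppose that an irreducible curve $D$ has $K\cdot D>0$. A multiple of $-K$
is effective, so $D^2=-d<0$. Adjunction gives
$K\cdot D\ge\max(1,d-2)\ge d/3$. A section of $-mK$ that vanishes to order
$j$ on $D$ obeys $(-mK-jD)\cdot D\ge0$, whence $j\ge m/3$. Both $f$ and $g$
then vanish at least to second order on $D$, and $W$ is singular. So
$-K\cdot D\ge0$ for every curve.

By Riemann-Roch, $-K$ has a section $\xi$. If $h^0(-6K)=1$, then
$f\propto\xi^4$ and $g\propto\xi^6$, and again $W$ is singular. So
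$-6K=L+Z$ with a non-zero moving part $L$ and a fixed part $Z$. From
$K^2=0$ we get $K\cdot L=K\cdot Z=0$. Then $L^2+L\cdot Z=0$, and both terms
vanish because neither is negative. Thus $L$ defines a fibration of $B$ by
curves of genus one. By the Hodge index theorem $K$ is proportional to
$L$, so no fibre contains a $(-1)$-curve.

Such a rational surface is called a Halphen surface \cite{CD}. Its fibres
form the pencil $|-nK|$ for some $n$, called the index. For $n>1$ there is
one multiple fibre $nE$, where $E$ is the curve $\xi=0$, and the
restriction of $-K$ to $E$ has order exactly $n$. Every member of $|-mK|$
is a sum of fibres and copies of $E$. Hence all sections of $-mK$ are
polynomials in $\xi$ and a second section $\eta$ of $-nK$. The condition
$h^0(-6K)>1$ now gives
\[
n\le6,\qquad f=\xi^4p(u),\qquad g=\xi^6q(u),\qquad u=\eta/\xi^n ,
\]
where $p$ and $q$ obey precisely the bounds (\ref{deg}).

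Conversely, take a Halphen surface of index $n\le6$ with $E$ smooth, and
take $p,q$ generic. The zeros of $4p^3+27q^2$ are simple and correspond to
smooth fibres of $B$, over which $W$ has fibres of type $I_1$. Over $E$ the
fibres of $W$ are smooth, except for $n=5$, where $g$ has a simple zero and
they are of type $II$. So $W$ is smooth. Its singular fibres lie over
disjoint smooth curves of genus one, with constant type along each, so its
Euler number vanishes and $h^{1,1}=h^{2,1}$.

A rational section of $W$ maps a general fibre of $B$ to the corresponding
fibre of the rational elliptic surface
\[
S:\quad y^2=x^3+p(u)x+q(u).
\]
This map is constant. Otherwise the two families of curves would be
isogenous, whereas $S$ has nodal fibres at values of $u$ where $B$ has
smooth ones. So $W$ and $S$ have the same Mordell-Weil group. At
$u=\infty$ the Weierstrass coefficients of $S$ vanish to orders
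$4-\lfloor4/n\rfloor$ and $6-\lfloor6/n\rfloor$. For $n=1,\dots,6$ the
fibre there is
\[
I_0,\quad I_0^*,\quad IV^*,\quad III^*,\quad II^*,\quad II^*,
\]
with a root lattice of rank $0,4,6,7,8,8$. These are the numbers $r_n$.
All other fibres are irreducible, so the Mordell-Weil rank is $8-r_n$. The
Shioda-Tate-Wazir formula \cite{WAZ}, which here reads
$h^{1,1}(W)=1+h^{1,1}(B)+n_V$, gives
\be\label{hodge}
h^{1,1}(W)=h^{2,1}(W)=19-r_n=19,\ 15,\ 13,\ 12,\ 11,\ 11 .
\ee
Thus $F$-theory gives six classes of vacua, with exactly the spectra
(\ref{spec}). The difference $n_H-n_V$ is fixed by the anomaly, but the
bound $n\le6$ and the six values of $n_V$ have been obtained on the two
sides by unrelated calculations.

The agreement is explained by applying duality fibrewise \cite{VW} to
(\ref{k3}). $M$-theory on the elliptic fibre times $S^1$ is type IIB theory
on a torus $T^2$, with axio-dilaton equal to the modulus of the fibre. Let
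$w$ be the coordinate on $T^2$, with $w\to w+1$ going once around $S^1$.
According to (\ref{act}), $\sigma$ inverts all three circles, and it also
changes the sign of $C$. It therefore reverses the three momenta and the
three membrane winding numbers. In type IIB theory these six charges are
the momenta and the F- and D-string winding numbers on $T^2$, so $\sigma$
becomes $w\to-w$ with no $SL(2,\Z)$ action. We obtain $F$-theory on
$(X\times T^2)/G_n$, where $x$ and $y$ are now invariant and
\[
\rho:(z,w)\to(e^{2\pi i/n}z,\,w+1/n),\qquad \sigma:(z,w)\to(1/z,\,-w).
\]
The base $(\PP^1\times T^2)/G_n$ has eight $A_1$ points. Its resolution is
rational, being ruled over $T^2/G_n=\PP^1$. The function $u$ fibres it by
curves of genus one, with fibres of type $I_0^*$ at $u=\pm2$ and a fibre of
multiplicity $n$ at $u=\infty$. It is therefore a Halphen surface of index
$n$, and the fibration over it is (\ref{weier}) with the same $p$ and $q$.

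Enhanced symmetries provide a second test. Take $p$ constant and $q=u$, so
that $f\propto\xi^4$ and $g=\xi^{6-n}\eta$. For $n=1,2,3,4$ the fibre over
$E$ is of type $II^*$, $IV^*$, $I_0^*$, $IV$. In the last three cases the
monodromy is governed by the square root, cube root and square root of
$\eta|_E$ respectively \cite{BIKMSV}. None of these roots is single valued,
since $-K|_E$ has order exactly $n$. The gauge algebras are therefore
$E_8$, $F_4$, $G_2$ and $A_1$, which are the first entries in the four lists
(\ref{list}).

\medskip
\noindent{\bf Tensionless strings:}
The families $n=5$ and $n=6$ have the same massless spectrum but different
strings. A membrane wrapped on $S^1$ gives a type IIA string. For $n>1$,
(\ref{phin}) shows that $\rho$ has fixed points on $X$, and over these the
circle is $n$ times shorter. There the string splits into $n$ fractional
strings which cannot leave separately \cite{WIT}. The $F$-theory
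counterpart is a three-brane wrapped on a fibre of $B$, which can split
into $n$ three-branes wrapped on the rigid curve $E$. So $n$ has an
invariant meaning, as the least multiple of the charge $-K$ for which the
wrapped curve can move.

Although the six families are separate as quotients of $K3\times S^1$, the
duality shows that they are connected through points with tensionless
strings. Contracting a $(-1)$-curve on a general Halphen surface gives a
del Pezzo surface of degree one. The sections $f$ and $g$ descend to it,
with multiplicities at least four and six at the image of the curve.
Deforming them to generic sections is the small $E_8$ instanton transition
\cite{MV,SW}. For every $n$ it leads to the same branch, with
$(n_T,n_V,n_H)=(8,0,41)$. Each of the five new families is thus joined to
Sen's model by two such transitions.

\end{document}
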